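\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\wt}{wt}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{On the semiprimeness of Hecke--Kiselman algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hecke--Kiselman algebra of an oriented cycle of length $n$ over a
field $K$ is shown to be a subalgebra of finite codimension in
$\prod_{k=1}^{n-1}M_{\binom{n}{k}}(K[t])$. The argument starts from the
defining relations and compares leading terms in an action on tokens
placed on the cycle. It gives a short proof of the theorem of
Okni\'nski and Wiertel that this algebra is semiprime, Noetherian and PI,
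with classical quotient ring $\prod_{k=1}^{n-1}M_{\binom{n}{k}}(K(t))$.
Their description of the radical of a Hecke--Kiselman PI-algebra is also
derived.
\end{abstract}

\section{Introduction}

Let $K$ be a field and let $\Theta$ be a finite oriented graph with no
loops and at most one arrow between any two vertices. Ganyushkin and
Mazorchuk \cite{GM} attached to $\Theta$ the Hecke--Kiselman monoid
$\HK_\Theta$. Its generators are the vertices of $\Theta$, and its
defining relations are
\begin{itemize}
\item[(i)] $x^2=x$ for every vertex $x$,
\item[(ii)] $xy=yx$ if there is no arrow between $x$ and $y$,
\item[(iii)] $xyx=yxy=xy$ if $x\to y$.
\end{itemize}
We write $C_n$ for the monoid of the cycle
$x_1\to x_2\to\cdots\to x_n\to x_1$. Our aim is a short proof of the
following theorem of Okni\'nski and Wiertel \cite[Theorem~1.1]{OW2}.

\begin{theorem}\label{main}
For every $n\geqslant 3$, the algebra $K[C_n]$ is semiprime, is left and
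right Noetherian, and satisfies a polynomial identity. Its classical
quotient ring is isomorphic to $\prod_{k=1}^{n-1}M_{\binom{n}{k}}(K(t))$.
\end{theorem}

The original proof rests on the Gr\"obner basis found in \cite{MO2} and on
the analysis of reduced words in \cite{OW1}, which produces an ideal chain
in $C_n$ and prime algebras of matrix type in its factors. It also uses
the $\J$-triviality of $C_n$, structure theorems for algebras of
Gelfand--Kirillov dimension one, and a binomial identity for the sizes of
the matrices. None of this is needed here. We write down a homomorphism
\[
\varphi\colon K[C_n]\longrightarrow
\prod_{k=1}^{n-1}M_{\binom{n}{k}}(K[t])
\]
and read off from leading terms that it is injective and that its image
has finite codimension. All assertions of Theorem~\ref{main} follow from
these two facts by textbook ring theory.

The same embedding gives the other result of \cite{OW2}, which concerns
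the Jacobson radical $\J(K[\HK_\Theta])$. By a cycle we always mean an
oriented one. Let $\Theta'$ be the graph that has all vertices of $\Theta$
but only those arrows which lie on cycles. Let $\rho$ be the least
congruence on $\HK_\Theta$ that identifies $xy$ with $yx$ for each of the
remaining arrows $x\to y$, and let $I(\rho)$ be the kernel of
$K[\HK_\Theta]\to K[\HK_\Theta/\rho]$.

\begin{theorem}\label{second}
If $K[\HK_\Theta]$ satisfies a polynomial identity, then
\begin{enumerate}
\item $\J(K[\HK_\Theta])=I(\rho)$, and this ideal is nilpotent;
\item $K[\HK_\Theta]/\J(K[\HK_\Theta])\cong K[\HK_{\Theta'}]$ is the
tensor product of the algebras of the connected components of $\Theta'$,
and each factor is $K\oplus K$ or $K[C_j]$ with $j\geqslant3$;
\item $K[\HK_{\Theta'}]$ is a finite module over its center.
\end{enumerate}
\end{theorem}

As in \cite{OW2}, the hypothesis of Theorem~\ref{second} is translated
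into a condition on the graph by a theorem of M\k{e}cel and Okni\'nski
\cite{MO1}: the algebra $K[\HK_\Theta]$ is PI if and only if
\begin{equation}\label{PI}
\text{no two distinct cycles of $\Theta$ are joined by an oriented path
of length $\geqslant0$.}
\end{equation}
This is the only result on Hecke--Kiselman monoids that we quote, and it
plays no part in the proof of Theorem~\ref{main}.

Several ingredients have earlier sources. Tokens moving on a circle give
the standard representation of the affine nil-Temperley--Lieb algebra, see
Postnikov \cite{Po} and Korff and Stroppel \cite{KS}. Benkart and Meinel
\cite{BM} proved its faithfulness by showing that a nonzero monomial is
determined by an initial configuration, a final configuration and a
winding number; they use Green's description \cite{Gr} of such monomials
by alternating letters. Lemmas~\ref{routes} and~\ref{many} below are
versions of these ideas, and the leading terms of $\varphi$ are, up to
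signs, the operators of that representation. Lebed \cite{Le} gave a
related parametrization of $C_n$ by pairs of integer sequences. The map
$\varphi$ is built from a linear form of the action of Aragona and
D'Andrea \cite{AD}, and it is a cyclic analogue of the exterior power
representations used by Hivert and Thi\'ery \cite{HT} for the Catalan
monoid. The contribution of this note is the passage from these ideas to
an embedding of $K[C_n]$ of finite codimension. The treatment of sources
and sinks in the proof of Theorem~\ref{second} follows \cite{OW2}.

\section{Some background}

This section contains the facts on words that we need, with full proofs.
The first one is well known, see \cite{MO2}, and holds for every $\Theta$.

\begin{lemma}\label{cancel}
Let $x$ be a generator of $\HK_\Theta$ and let $v$ be a word. If $v$ has
no letter $y$ with $y\to x$, then $xvx=xv$. If $v$ has no letter $y$ with
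$x\to y$, then $xvx=vx$.
\end{lemma}

\begin{proof}
In the first case (i)--(iii) give $xy=xyx$ for every letter $y$ of $v$.
For empty $v$ the assertion is (i), and for $v=yu$ induction on the length
gives $xyux=xy(xux)=xy(xu)=xyu$. The second case is symmetric.
\end{proof}

Now fix $n\geqslant3$. The \emph{sites} $1,\ldots,n$ and the indices of
the letters $x_i$ are read modulo $n$, and $|w|_i$ is the number of
occurrences of $x_i$ in a word $w$. A \emph{configuration} is a set $S$ of
sites with $0<|S|<n$; we picture a token on each site of $S$. The letter
$x_i$ is \emph{legal} at $S$ if $i\in S$ and $i+1\notin S$, and then it
moves the token from $i$ to $i+1$. A word $w$ is a \emph{route} from $S$
to $T$ if its letters, read from left to right, are successive legal moves
leading from $S$ to $T$. We then say that $w$ is a route of \emph{type}
$(S,T,|w|_n)$. A word can be a route from several configurations, and so
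it can have several types.

Let $w^{(i)}$ be the word obtained from $w$ by erasing all letters other
than $x_{i-1}$ and $x_i$. The site $i$ is filled by $x_{i-1}$, emptied by
$x_i$, and not involved in any other move. Hence $w$ is a route from $S$
if and only if, for every $i$,
\begin{equation}\label{alt}
w^{(i)}\text{ is a prefix of }
\begin{cases}
x_i\,x_{i-1}\,x_i\,x_{i-1}\cdots & \text{if } i\in S,\\
x_{i-1}\,x_i\,x_{i-1}\,x_i\cdots & \text{if } i\notin S.
\end{cases}
\end{equation}

\begin{lemma}\label{routes}
Every element of $C_n$ is represented by a route. Two routes of the same
type represent the same element of $C_n$.
\end{lemma}

\begin{proof}
The empty word is a route from every configuration. Let $w$ be a shortest
word representing an element other than $1$. By Lemma~\ref{cancel}, both
$x_{i-1}$ and $x_{i+1}$ occur between any two occurrences of $x_i$ in $w$.
So the letters of each $w^{(i)}$ alternate, and \eqref{alt} holds for
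$S=\{i: w^{(i)}\text{ begins with }x_i\}$. If $x_j$ is the first letter of
$w$, then $j\in S$ and $j+1\notin S$. Thus $S$ is a configuration and $w$
is a route from $S$.

If $w$ is a route of type $(S,T,d)$, then $|w|_n=d$, and
$|w|_{i-1}-|w|_i$ is the change in the number of tokens on the site $i$
between $S$ and $T$. So the type determines all the numbers $|w|_i$. It
remains to show that routes $w,w'$ from $S$ with $|w|_i=|w'|_i$ for all
$i$ are equal in $C_n$. We use induction on the length, the case of empty
words being trivial. Write $w=x_iu$ and $w'=ax_ib$ with $|a|_i=0$. Since
$i\in S$ and $i+1\notin S$, condition \eqref{alt} for $w'$ at the sites
$i$ and $i+1$ shows that $a$ contains neither $x_{i-1}$ nor $x_{i+1}$.
Hence $w'=x_iab$ in $C_n$, and the word $x_iab$ still satisfies
\eqref{alt}. Now $u$ and $ab$ are routes from the same configuration, so
$u=ab$ in $C_n$ by induction.
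\end{proof}

\begin{lemma}\label{many}
Let $S,T$ be configurations with $|S|=|T|$. For every sufficiently large
$d$ there is a route of type $(S,T,d)$ that has no other type.
\end{lemma}

\begin{proof}
Put $k=|S|$ and $L=\{1,\ldots,k\}$. Every configuration of size $k$ can be
reached from $L$: move the token on $k$ to its largest site, then the
token on $k-1$ to its next largest site, and so on. In particular, there
is a route $v$ from $L$ to $T$. The reflection $i\mapsto k+1-i$ of the
cycle preserves $L$ and reverses the direction of moves. So a route from
$L$ to the mirror image of $S$, reflected and run backwards, gives a route
$u$ from $S$ to $L$. Finally,
\[
c=(x_kx_{k+1}\cdots x_{n-1})(x_{k-1}x_{k-2}\cdots x_1)\,x_n
\]
is a route from $L$ to $L$ in which every letter occurs exactly once (the
second bracket is empty if $k=1$). For $m\geqslant1$ the word $uc^mv$ is
therefore a route of type $(S,T,|uv|_n+m)$. It contains all letters, so
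\eqref{alt} determines its initial configuration, and hence its type.
\end{proof}

\section{Main results}

We first construct $\varphi$. Consider the commutative algebra
\[
V=K[t][y_1,\ldots,y_n]/(y_1^2,\ldots,y_n^2),
\]
and put $y_{n+1}=ty_1$ and $y_{n+2}=ty_2$. For $1\leqslant i\leqslant n$,
let $x_i$ act on $V$ from the right as the $K[t]$-algebra endomorphism
that sends $y_i$ to $y_{i+1}$ and fixes the other generators. Relations
(i) and (ii) clearly hold. So does (iii), because each of $x_ix_{i+1}$,
$x_ix_{i+1}x_i$ and $x_{i+1}x_ix_{i+1}$ sends both $y_i$ and $y_{i+1}$ to
$y_{i+2}$ and fixes the other $n-2$ generators. Thus $C_n$ acts on $V$.

The products $y_S=\prod_{i\in S}y_i$ form a $K[t]$-basis of $V$, and
\begin{equation}\label{action}
y_S\,x_i=
\begin{cases}
y_S & \text{if } i\notin S,\\
0 & \text{if } i\in S \text{ and } i+1\in S,\\
y_{S'} & \text{if $x_i$ is legal at $S$ and } i<n,\\
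t\,y_{S'} & \text{if $x_i$ is legal at $S$ and } i=n,
\end{cases}
\end{equation}
where $S'$ is the result of the move. In particular, for each $k$ the
$y_S$ with $|S|=k$ span an invariant free $K[t]$-module of rank
$\binom nk$. These modules define a homomorphism
\[
\varphi\colon K[C_n]\longrightarrow
A=\prod_{k=1}^{n-1}M_{\binom nk}(K[t]),
\]
where the row $S$ of $\varphi(w)$ lists the coordinates of $y_Sw$.

\begin{proposition}\label{embedding}
The map $\varphi$ is injective, and its image has finite codimension in
the $K$-space $A$.
\end{proposition}

\begin{proof}
Let $E_{S,T}$ be the matrix units of $A$. A $K$-basis of $A$ is formed by
the elements $e_\tau=t^dE_{S,T}$, where $\tau=(S,T,d)$, the configurations
$S,T$ have equal size, and $d\geqslant0$. Define the \emph{weight} of
$\tau$ and of $e_\tau$ by
\[
\wt(\tau)=nd+\sum_{j\in T}j-\sum_{j\in S}j ,
\]
with sites taken in $\{1,\ldots,n\}$. Only finitely many triples have
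weight below any given bound.

Apply a word $w$ of length $\ell$ to $y_S$, one letter at a time. By
\eqref{action}, each letter kills the current vector, fixes it, or makes a
legal move. A legal move raises the weight by exactly $1$: for $x_n$, the
sum of the sites drops by $n-1$ and a factor $t$ appears. So either
$y_Sw=0$, or $y_Sw=t^dy_T$ and $\wt(S,T,d)$ is the number of moves made.
This number is at most $\ell$, with equality exactly when $w$ is a route
of type $(S,T,d)$. Therefore all types of $w$ have weight $\ell$, and
\begin{equation}\label{leading}
\varphi(w)=\sum_{\tau\text{ a type of }w}e_\tau
\;+\;(\text{terms of weight less than }\ell).
\end{equation}

Let $0\neq\alpha\in K[C_n]$. By Lemma~\ref{routes},
$\alpha=\lambda_1w_1+\cdots+\lambda_rw_r$, where the $\lambda_j\in K$ are
nonzero and the $w_j$ are routes representing distinct elements. Let $w_1$
be a longest of them, and let $\tau$ be a type of $w_1$. For $j>1$, the
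length of $w_j$ is at most $\wt(\tau)$, and by Lemma~\ref{routes} the
triple $\tau$ is not a type of $w_j$. Hence \eqref{leading} shows that the
coefficient of $e_\tau$ in $\varphi(\alpha)$ is $\lambda_1$. So $\varphi$
is injective.

By Lemma~\ref{many}, there is $N$ such that every $\tau$ of weight greater
than $N$ is the only type of some route $w$. Then \eqref{leading} says
that $e_\tau-\varphi(w)$ is a combination of basis elements of smaller
weight. By induction on the weight, $A$ is spanned by the image of
$\varphi$ and the finitely many $e_\tau$ of weight at most $N$.
\end{proof}

The following standard observation will be used in both theorems.

\begin{lemma}\label{radical}
Let $B$ be a finite product of matrix algebras over $K[t_1,\ldots,t_m]$,
where $m\geqslant0$. If a subalgebra $R\subseteq B$ contains $pB$ for some
nonzero polynomial $p$, then $\J(R)=0$.
\end{lemma}

\begin{proof}
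Let $r\in\J(R)$. The right ideal $rpB$ of $B$ lies in $rR\subseteq\J(R)$,
so $1-b$ is invertible for every $b\in rpB$. Hence
$rpB\subseteq\J(B)=0$, and so $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Identify $R=K[C_n]$ with its image in $A$, and $K[t]$ with the scalars in
$A$. Since $A$ is a PI-algebra, so is $R$. The algebra $R$ acts by left
multiplication on the finite dimensional space $A/R$. The kernel
$\{r\in R: rA\subseteq R\}$ of this action has finite codimension in $R$,
hence in $A$, so it contains a nonzero element of $tK[t]$. Thus
\begin{equation}\label{conductor}
pA\subseteq R\subseteq A\qquad\text{for some nonconstant } p\in K[t].
\end{equation}
By Lemma~\ref{radical}, $\J(R)=0$, so $R$ is semiprime. Next, $A$ is a
finite module over the Noetherian ring $K[p]$. Hence $R$ is a finite
module over its central subalgebra $K[p]$, and so it is left and right
Noetherian.

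Let $Q=\prod_{k=1}^{n-1}M_{\binom nk}(K(t))$. Every element of $Q$ has the
form $ag^{-1}=(pa)(pg)^{-1}$ with $a\in A$ and $0\neq g\in K[t]$. Here
$pa,pg\in R$ by \eqref{conductor}, so $Q$ is a central localization of
$R$. Consequently, a regular element of $R$ remains regular in $Q$, and it
is then invertible because $Q$ is finite dimensional over $K(t)$. So $Q$
is the classical quotient ring of $R$.
\end{proof}

It remains to pass from cycles to arbitrary graphs satisfying \eqref{PI}.

\begin{proof}[Proof of Theorem~\ref{second}]
If the relation $xy=yx$ is imposed for an arrow $x\to y$, then (iii) for
this arrow follows from (i). So imposing this relation amounts to deleting
the arrow, and $K[\HK_\Theta]/I(\rho)\cong K[\HK_{\Theta'}]$.

By \eqref{PI}, distinct cycles of $\Theta$ are disjoint, so the components
of $\Theta'$ are single vertices and cycles. Generators from different
components commute in $\HK_{\Theta'}$. Hence
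$K[\HK_{\Theta'}]=\bigotimes_jR_j$, where each $R_j$ is $K\oplus K$ or the
algebra of a cycle. Each $R_j$ is a finite module over a central
subalgebra, as we have just seen, and this proves assertion~3. For a
cycle, choose $p_jA_j\subseteq R_j\subseteq A_j$ as in \eqref{conductor};
for a single vertex put $A_j=R_j$ and $p_j=1$. Then $B=\bigotimes_jA_j$ is
a finite product of matrix algebras over a polynomial ring with one
variable for each cycle, and $pB\subseteq K[\HK_{\Theta'}]\subseteq B$ for
$p=\bigotimes_jp_j$. Lemma~\ref{radical} gives $\J(K[\HK_{\Theta'}])=0$.
So assertions 1 and 2 will follow once we show that $I(\rho)$ is
nilpotent.

We prove this for all graphs satisfying \eqref{PI}, by induction on the
number of arrows that lie on no cycle. If there are none, then
$I(\rho)=0$. Otherwise, take such an arrow and extend it to an oriented
walk, backwards and forwards, for as long as possible. If the walk never
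stopped in either direction, it would lead from a cycle to a cycle through
our arrow. By \eqref{PI} these cycles would coincide, so the arrow would
lie on a closed walk and hence on a cycle. Therefore the walk stops, which
yields an arrow $x\to y$ such that no arrow enters $x$ or no arrow leaves
$y$. This arrow lies on no cycle.

Put $z=xy-yx\in I(\rho)$. By Lemma~\ref{cancel}, for every word $w$ we
have
\begin{align*}
xwz&=xwxy-xwyx=xwy-xwy=0 &&\text{if no arrow enters } x,\\
zwy&=xywy-yxwy=xwy-xwy=0 &&\text{if no arrow leaves } y.
\end{align*}
In either case $zwz=0$ for all $w$, so the ideal $(z)$ has square zero.
The quotient $K[\HK_\Theta]/(z)$ is the algebra of the graph obtained by
deleting $x\to y$. This graph has the same cycles as $\Theta$ and
satisfies \eqref{PI}. By induction $I(\rho)/(z)$ is nilpotent, and hence
so is $I(\rho)$.
\end{proof}

\end{document}
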